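\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conjecture}[proposition]{Conjecture}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PU}{\mathsf{PU}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\abs}[1]{\left|#1\right|}
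\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\numberwithin{equation}{section}

\title[Sharp regularity for rigidity of proper maps]{The sharp boundary regularity for rigidity of proper holomorphic maps between balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a proper holomorphic map between unit balls with non-compact symmetry group is linear, up to automorphisms, as soon as it is H\"older continuous with some exponent greater than $1/2$. When the symmetry group is Zariski dense, it is enough that the map be H\"older with every exponent less than $1/2$. We show by examples that both statements are sharp in every source dimension.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the exact H\"older regularity at which a large symmetry group forces a proper holomorphic map between balls to be linear.

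We begin with some terminology. Let $\Bb^m\subset\Cb^m$ be the Euclidean unit ball. As in D'Angelo--Xiao~\cite{DX}, the symmetries of a holomorphic map $f:\Bb^m\to\Bb^M$ form the group
$$
\Gs_f:=\left\{(\phi,\psi)\in\Aut(\Bb^m)\times\Aut(\Bb^M):\psi\circ f=f\circ\phi\right\}.
$$
We write $\Hs_f$ for its projection to $\Aut(\Bb^m)$. We call $f$ \emph{trivial} if composing it on both sides with suitable automorphisms gives $z\mapsto(z,0)$. We call $f$ \emph{$\alpha$-H\"older} if it has an $\alpha$-H\"older continuous extension to $\overline{\Bb^m}$.

A trivial map has $\Hs_f=\Aut(\Bb^m)$. Conversely, a proper map $f$ is known to be trivial in each of the following cases:
\begin{enumerate}
\item $\Gs_f$ is non-compact and $f$ is rational (D'Angelo--Xiao~\cite[Corollary 3.2]{DX});
\item $\Gs_f$ is non-compact and $f$ is $\Cc^2$ on $\overline{\Bb^m}$ (Gevorgyan--Wang--Zimmer~\cite{GWZ});
\item $m\ge2$, $\Hs_f$ is Zariski dense, and $f$ is $\alpha$-H\"older for some $\alpha>1/2$ (Huang--Park--Skenderi--Srimurthy--Wen--Zimmer~\cite{HPSSWZ}).
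\end{enumerate}
Our first result contains all three.

\begin{theorem}\label{thm:main}
Let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map with $\Gs_f$ non-compact. If $f$ is $\alpha$-H\"older for some $\alpha>1/2$, then $f$ is trivial.

More generally, $f$ is trivial if the orbit $\Hs_f\cdot0$ accumulates at some $x\in\partial\Bb^m$ such that $\norm{f'(z)}=o\big((1-\norm z)^{-1/2}\big)$ as $z\to x$.
\end{theorem}

For larger groups one can reach the exponent $1/2$, and slightly more. Call a subgroup of $\Aut(\Bb^m)$ \emph{irreducible} if it preserves no non-empty set $V\cap\overline{\Bb^m}$, where $V\subsetneq\Cb^m$ is a complex affine subspace (possibly a point). Zariski dense subgroups are irreducible.

\begin{theorem}\label{thm:irreducible}
Let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map with $\Hs_f$ irreducible. If $f$ is $\alpha$-H\"older for every $\alpha<1/2$, then $f$ is trivial.
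\end{theorem}

Neither H\"older condition can be weakened, whatever the source dimension.

\begin{theorem}\label{thm:sharp}
Fix $m\ge1$.
\begin{enumerate}
\item For every integer $r\ge1$, there exist $M$ and a non-trivial proper holomorphic map $f:\Bb^m\to\Bb^M$ such that $\Gs_f$ is non-compact, $f$ is $\frac12$-H\"older, and $f$ is $\Cc^r$ on $\overline{\Bb^m}\setminus\{e_1,-e_1\}$.
\item For every $\alpha\in(0,1/2)$, there exist $M$ and a non-trivial proper holomorphic map $f:\Bb^m\to\Bb^M$ such that $\Hs_f$ is Zariski dense and $f$ is $\alpha$-H\"older.
\end{enumerate}
\end{theorem}

The examples are built from the following existence result.

\begin{theorem}\label{thm:modulus}
Let $Y$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a Stein manifold. Let $\Psi:\partial Y\to(0,\infty)$ be smooth and let $r\ge1$ be an integer. Then for some $n$ there is a $\Cc^r$ map $g:\overline Y\to\Cb^n$, holomorphic on $Y$, with $\norm g^2=\Psi$ on $\partial Y$.
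\end{theorem}

\begin{remark}
L\o w~\cite{Low} constructed maps of this kind that are continuous on $\overline Y$; see also Forstneri\v c~\cite{F86}. Taking $Y=\Bb^m$ and $\Psi=1-\abs{e^{z_1}/3}^2$, we obtain for every $r$ a non-rational proper map $(e^{z_1}/3,g)$ between balls that is $\Cc^r$ on $\overline{\Bb^m}$. On the other hand, for $m\ge 2$ Forstneri\v c~\cite{F89} proved that proper maps $\Bb^m\to\Bb^M$ of class $\Cc^{M-m+1}$ are rational. So $n$ must depend on $r$ in Theorem~\ref{thm:modulus}, and the regularity in the rationality theorem must depend on the codimension. We make no attempt to minimize $n$, or $M$ in Theorem~\ref{thm:sharp}.
\end{remark}

These questions are connected to a conjecture on convex co-compact representations of complex hyperbolic lattices, which~\cite{GWZ,HPSSWZ} restate as follows.

\begin{conjecture}
If $m\ge2$, $f:\Bb^m\to\Bb^M$ is a proper holomorphic map with a continuous extension to $\overline{\Bb^m}$, and $\Hs_f$ contains a uniform lattice, then $f$ is trivial.
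\end{conjecture}

The representation-theoretic form is known for $M\le 2m-1$ by work of Cao--Mok~\cite{CM} and Yue~\cite{Yue}. We do not settle the conjecture. Theorem~\ref{thm:irreducible} proves it for maps that are $\alpha$-H\"older for all $\alpha<1/2$. Theorem~\ref{thm:sharp} shows that any further progress on the exponent must use more about a lattice than its Zariski density.

Like~\cite{GWZ}, we prove Theorem~\ref{thm:main} by rescaling with automorphisms. The exponent $1/2$ appears because an automorphism contracts one complex direction at twice the exponential rate of the others, a fact exploited for loxodromic elements in~\cite{HPSSWZ}. We use it to show that $f$ sends all complex lines through one boundary point into complex lines, and then we classify the proper maps with this property. The proof of Theorem~\ref{thm:modulus} adds sums of peak functions at finer and finer scales, following L\o w and Forstneri\v c. In the spirit of the isometric embedding constructions of Nash~\cite{Nash} and K\"all\'en~\cite{Kallen}, each correction is chosen orthogonal to the derivatives of the map already built.

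\section{Reminders}\label{sec:reminders}

General references for this section are~\cite[Chapters 2, 6 and 8]{Rudin}. We identify $\Aut(\Bb^m)$ with $\PU(m,1)$. A matrix $\gamma\in\U(m,1)$ acts by
$$
\gamma=\begin{pmatrix}A&b\\c^T&d\end{pmatrix},\qquad\gamma z=\frac{Az+b}{j_\gamma(z)},\qquad j_\gamma(z):=c^Tz+d,
$$
and
\begin{equation}\label{eq:cocycle}
j_{\gamma_1\gamma_2}(z)=j_{\gamma_1}(\gamma_2z)j_{\gamma_2}(z),\qquad1-\norm{\gamma z}^2=\frac{1-\norm z^2}{\abs{j_\gamma(z)}^2}.
\end{equation}
Let $a_t$ be the matrix that acts on the first and last coordinates of $\Cb^{m+1}$ by $\left(\begin{smallmatrix}\cosh t&\sinh t\\\sinh t&\cosh t\end{smallmatrix}\right)$ and fixes the others.

For $a\in\overline{\Bb^m}$, let $\pi_a$ be the orthogonal projection onto $\Cb a$, and put $\pi_a^\perp:=\mathrm{id}-\pi_a$ and $\delta_a:=(1-\norm a^2)^{1/2}$. If $a=\gamma^{-1}(0)$, then $\gamma$ acts as the map
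\begin{equation}\label{eq:involution}
z\mapsto a-\frac{\delta_a^2\,\pi_az+\delta_a\,\pi_a^\perp z}{1-\ip{z,a}}
\end{equation}
followed by a unitary map. Moreover, with $\norm\gamma$ the operator norm,
\begin{equation}\label{eq:j}
\norm{\gamma(0)}=\norm a,\qquad\abs{j_\gamma(z)}=\frac{\abs{1-\ip{z,a}}}{\delta_a},\qquad\frac1{\delta_a}\le\norm\gamma\le\frac2{\delta_a}.
\end{equation}
Put $\Pi_a(z):=\pi_a^\perp z/(1-\ip{z,a})$. Differentiating \eqref{eq:involution} gives
\begin{gather}
\gamma'(z)(z-a)=\frac{\delta_a^2}{1-\ip{z,a}}\,\gamma z,\qquad\norm{\gamma'(z)v}\ge\delta_a\norm{\Pi_a'(z)v},\label{eq:two rates}\\
\norm{\gamma'(z)}\le\delta_a\left(\frac1{\abs{1-\ip{z,a}}}+\frac{\norm z}{\abs{1-\ip{z,a}}^2}\right).\label{eq:upper}
\end{gather}
Formula~\eqref{eq:involution} also gives the \emph{convergence property}: if $\gamma_n(0)\to x\in\partial\Bb^m$ and $\gamma_n^{-1}(0)\to y$, then $\gamma_n\to x$ locally uniformly on $\overline{\Bb^m}\setminus\{y\}$. The \emph{limit set} of a subgroup is the set of points of $\partial\Bb^m$ at which the orbit of $0$ accumulates.

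The map $z\mapsto\big(i\frac{1-z_1}{1+z_1},\frac{z_2}{1+z_1},\dots,\frac{z_m}{1+z_1}\big)$ identifies $\Bb^m$ with the parabolic model
$$
\Pc^m:=\{(w,z)\in\Cb\times\Cb^{m-1}:\Imag w>\norm z^2\}.
$$
It sends $-e_1$ to $\infty$ and the complex lines through $-e_1$ that meet $\Bb^m$ to the lines $\{z=\text{const}\}$. Its last $m-1$ components are those of $\Pi_{-e_1}$. The Kobayashi distance is given by
\begin{equation}\label{eq:distance}
\cosh^2\dist\big((w,z),(w',z')\big)=\frac{\abs{w-\overline{w'}-2i\ip{z,z'}}^2}{4(\Imag w-\norm z^2)(\Imag w'-\norm{z'}^2)}.
\end{equation}
Holomorphic maps do not increase this distance. A \emph{complex geodesic} is a non-empty intersection of the ball with a complex affine line. We need the equality case of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $f:\Bb^m\to\Bb^M$ be holomorphic, let $o\in\Bb^m$, and let $E$ be the set of $p$ with $\dist(f(o),f(p))=\dist(o,p)$. If $p\in E\setminus\{o\}$, then $f$ maps the complex geodesic through $o$ and $p$ isometrically onto a complex geodesic. If the complex affine span of $E$ is $\Cb^m$, then $f$ is trivial.
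\end{lemma}

\begin{proof}
We may assume $o=0$ and $f(0)=0$. Let $v=p/\norm p$ and $u=f(p)/\norm{f(p)}$. The Schwarz lemma gives $\ip{f(\lambda v),u}=\lambda$, and hence $f(\lambda v)=\lambda u$. In particular $v$ lies in the kernel of the non-negative matrix $\mathrm{id}-f'(0)^*f'(0)$. If $E$ spans, then $f'(0)$ is an isometry, and the Schwarz lemma on each line through $0$ gives $f(z)=f'(0)z$.
\end{proof}

Finally, by the Hardy--Littlewood theorem, a holomorphic map $f$ on $\Bb^m$ is $\alpha$-H\"older, where $0<\alpha<1$, if and only if
\begin{equation}\label{eq:HL}
\norm{f'(z)}=O\big((1-\norm z)^{\alpha-1}\big).
\end{equation}

\section{The proof of Theorem~\ref{thm:main}}

Both rigidity theorems are derived from the following criterion, which assumes no boundary regularity.

\begin{proposition}\label{prop:criterion}
Let $f:\Bb^m\to\Bb^M$ be a proper holomorphic map. Suppose that $(\phi_n,\psi_n)\in\Gs_f$, that $\norm{\phi_n(0)}\to1$, and that
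\begin{equation}\label{eq:criterion}
\lim_{n\to\infty}\frac{1-\norm{\phi_n(0)}}{(1-\norm{\psi_n(0)})^{1/2}}\norm{f'(\phi_n(z))}=0\quad\text{for all }z\in\Bb^m.
\end{equation}
Then $f$ is trivial.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:criterion}]
If $\Hs_f\cdot0$ is relatively compact in $\Bb^m$, then so is the set of points $\psi(f(0))=f(\phi(0))$ with $(\phi,\psi)\in\Gs_f$, and then $\Gs_f$ is compact. So by \eqref{eq:HL} it is enough to prove the second assertion.

We may assume $f(0)=0$. Choose $(\phi_n,\psi_n)\in\Gs_f$ with $\phi_n(0)\to x$. By the Schwarz lemma, $\norm{\psi_n(0)}=\norm{f(\phi_n(0))}\le\norm{\phi_n(0)}$. For fixed $z$ we have $\phi_n(z)\to x$, and $1-\norm{\phi_n(z)}$ is comparable to $1-\norm{\phi_n(0)}$ by \eqref{eq:cocycle} and \eqref{eq:j}. Hence \eqref{eq:criterion} holds.
\end{proof}

In the remainder of this section, $f$ satisfies the hypotheses of Proposition~\ref{prop:criterion}.

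\begin{lemma}\label{lem:lines}
After composing with automorphisms, $f$ has the form
$$
f(w,z)=\big(u(w,z),h(z)\big)
$$
as a map $\Pc^m\to\Pc^M$, where $h:\Cb^{m-1}\to\Cb^{M-1}$ is entire.
\end{lemma}

\begin{proof}
Since $f$ is proper and $\psi_n(f(0))=f(\phi_n(0))$, we have $\norm{\psi_n(0)}\to1$. Along a subsequence, $x_n:=\phi_n^{-1}(0)\to x\in\partial\Bb^m$ and $y_n:=\psi_n^{-1}(0)\to y\in\partial\Bb^M$. Differentiate $\psi_n\circ f=f\circ\phi_n$ at $z\in\Bb^m$ in the direction $z-x_n$. By \eqref{eq:two rates},
$$
\delta_{y_n}\norm{(\Pi_{y_n}\circ f)'(z)(z-x_n)}\le\frac{\delta_{x_n}^2}{1-\norm z}\norm{f'(\phi_n(z))}.
$$
Dividing by $\delta_{y_n}$ and using \eqref{eq:criterion}, we get $(\Pi_y\circ f)'(z)(z-x)=0$. Thus $\Pi_y\circ f$ is constant on each complex geodesic with $x$ in its boundary. Now rotate $x$ and $y$ to $-e_1$ and pass to the parabolic models.
\end{proof}

Since $f$ is proper, for each $z$ the function $w\mapsto u(w+i\norm z^2,z)-i\norm{h(z)}^2$ is a proper self-map of the upper half-plane. Such a map is conjugate to a finite Blaschke product, so it has the form
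\begin{equation}\label{eq:pick}
w\mapsto cw+d+\sum_j\frac{r_j}{t_j-w},\qquad c\ge0,\quad r_j>0,\quad d,t_j\in\Rb,
\end{equation}
with a finite, possibly empty, sum.

Suppose first that $m=1$. Then $f$ is a finite Blaschke product onto a complex geodesic. Its critical points in $\Bb^1$ form a finite set preserved by every $\phi_n$. Since $\phi_n(z)$ tends to the boundary for each $z$, this set is empty. So the degree is one and $f$ is trivial. From now on $m\ge2$.

\begin{lemma}\label{lem:asymptotics}
Let $v:\Pc^m\to\Cb$ be holomorphic and $b:\Cb^{m-1}\to\Rb$ continuous. Suppose that for every $z$ the function $w\mapsto v(w+i\norm z^2,z)-ib(z)$ has the form \eqref{eq:pick}, with coefficients $c(z)$, $d(z)$. Then $c(z)=c$ is constant, and $A(z):=d(z)+i\big(b(z)-c\norm z^2\big)$ is entire.
\end{lemma}

\begin{proof}
On any ball in $\Cb^{m-1}$ and for $t$ large, the holomorphic functions $z\mapsto v(it,z)/(it)$ have real parts bounded below, and they converge pointwise to $c(z)$ as $t\to\infty$. By Montel's theorem $c(z)$ is holomorphic. Being real, it is constant. In the same way, the functions $z\mapsto v(it,z)-ict$ have imaginary parts at least $b(z)-c\norm z^2$ and converge pointwise to $A(z)$.
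\end{proof}

Apply the lemma with $v=u$ and $b=\norm h^2$, and let $c$ and $A$ be the result.

\begin{lemma}
$u(w,z)=cw+A(z)$.
\end{lemma}

\begin{proof}
Let $k:=u-cw-A$. For each $z$, the function $w\mapsto k(w+i\norm z^2,z)$ is the sum in \eqref{eq:pick}. So $\Imag k\ge0$, and $k\to0$ as $w\to\infty$. Suppose $k\not\equiv0$. Then $k$ is non-constant, so $\Imag k>0$ everywhere and none of these sums is empty. Hence Lemma~\ref{lem:asymptotics} applies to $v=-1/k$ and $b=0$. The resulting constant $c'$ is positive, because $v\to\infty$ as $w\to\infty$. But then $-c'\norm z^2$ is the imaginary part of an entire function on $\Cb^{m-1}$, which is impossible.
\end{proof}

Since $\norm h^2-c\norm z^2=\Imag A$ is pluriharmonic, $h'(z)^*h'(z)=c\cdot\mathrm{id}$ for all $z$. By Liouville's theorem $h(z)=\sqrt c\,Uz+h_0$ for a linear isometry $U$, and so
$$
A(z)=t+2i\ip{\sqrt c\,Uz,h_0}+i\norm{h_0}^2
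$$
for some $t\in\Rb$. Also $c>0$, since $f$ is non-constant. Therefore $f$ is the map $(w,z)\mapsto(w,Uz)$ followed by the automorphism
$$
(w,z)\mapsto\big(cw+t+2i\ip{\sqrt c\,z,h_0}+i\norm{h_0}^2,\ \sqrt c\,z+h_0\big)
$$
of $\Pc^M$. This proves Proposition~\ref{prop:criterion}.

\section{The proof of Theorem~\ref{thm:irreducible}}

Let $f$ be as in Theorem~\ref{thm:irreducible}, and let $\Lambda$ be the limit set of $\Hs_f$. A group with a relatively compact orbit fixes a point of $\Bb^m$, so $\Lambda\neq\emptyset$. Automorphisms are projective maps and $\Lambda$ is invariant, so by irreducibility the complex affine span of $\Lambda$ is $\Cb^m$. For distinct $x,y\in\partial\Bb^m$, let $\Delta_{xy}$ be the complex geodesic with $x$ and $y$ in its boundary.

\begin{lemma}\label{lem:axis}
If $\phi\in\Hs_f$ is loxodromic with fixed points $x,y$, then $f$ is isometric on $\Delta_{xy}$.
\end{lemma}

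\begin{proof}
Let $(\phi,\psi)\in\Gs_f$. We may assume that $0$ lies on the axis of $\phi$ and that $f(0)=0$. Put $\ell:=\dist(0,\phi(0))$ and $\ell':=\dist(0,\psi(0))=\dist(f(0),f(\phi(0)))\le\ell$. By Lemma~\ref{lem:schwarz}, it suffices to show that $\ell'=\ell$.

If not, choose $\alpha<1/2$ with $\ell'<2\alpha\ell$. For fixed $z$, the number $1-\norm{\phi^n(z)}$ is comparable to $e^{-2n\ell}$, while $1-\norm{\psi^n(0)}\ge e^{-2n\ell'}$. By \eqref{eq:HL}, the expression in \eqref{eq:criterion} for the sequence $(\phi^n,\psi^n)$ is $O(e^{n(\ell'-2\alpha\ell)})$. So $f$ is trivial by Proposition~\ref{prop:criterion}. But a trivial map has $\ell'=\ell$.
\end{proof}

\begin{lemma}\label{lem:all pairs}
If $x,y\in\Lambda$ are distinct, then $f$ is isometric on $\Delta_{xy}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axis} and continuity, it suffices to approximate $(x,y)$ by the fixed points of loxodromic elements of $\Hs_f$. We recall the standard argument. Choose $g_n,h_n\in\Hs_f$ with $g_n(0)\to x$, $h_n(0)\to y$, $g_n^{-1}(0)\to x'$ and $h_n^{-1}(0)\to y'$. Since $\Hs_f$ has no fixed point, some $k\in\Hs_f$ has $k(y')\ne x'$. By the convergence property, $\gamma_n:=g_nkh_n^{-1}$ satisfies $\gamma_n(0)\to x$ and $\gamma_n^{-1}(0)\to y$.

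Let $O_x$, $O_y$ be small closed convex neighborhoods of $x$, $y$ in $\overline{\Bb^m}$. For $n$ large, $\gamma_n$ maps the complement of $O_y$ into $O_x$, and $\gamma_n^{-1}$ maps the complement of $O_x$ into $O_y$. So $\gamma_n$ has a fixed point in each of these two sets and none outside them. An elliptic element has a connected fixed set in $\overline{\Bb^m}$, and a parabolic element has only one fixed point. Hence $\gamma_n$ is loxodromic.
\end{proof}

Fix distinct $x,y\in\Lambda$. Passing to the parabolic models, we may assume that $x=\infty$, $y=(0,0)$, and $f(w,0)=(w,0)$ for all $w$. Let $o:=(i,0)$.

\begin{lemma}
If $\xi\in\Lambda\setminus\{x\}$, then $\dist(f(o),f(p))=\dist(o,p)$ for all $p\in\Delta_{x\xi}$.
\end{lemma}

\begin{proof}
Write $\xi=(w_0,z_0)$. We may assume $z_0\ne0$. The map $f$ is isometric on $\Delta_{x\xi}=\{z=z_0\}$, and its continuous extension sends $\infty$ to $\infty$. So
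$$
f(w,z_0)=(cw+d,z_0'),\qquad\Imag(cw+d)-\norm{z_0'}^2=c\,(\Imag w-\norm{z_0}^2),
$$
for some $c>0$, $d\in\Cb$ and $z_0'\in\Cb^{M-1}$. Since $f$ does not increase the distance between $(w,z_0)$ and $(w',0)$, formula \eqref{eq:distance} gives
$$
\abs{cw+d-\overline{w'}}^2\le c\abs{w-\overline{w'}}^2\quad\text{whenever }\Imag w>\norm{z_0}^2\text{ and }\Imag w'>0.
$$
Letting $w\to\infty$, and separately $w'\to\infty$, shows that $c=1$. Then $\abs{\zeta+d}\le\abs\zeta$ whenever $\Imag\zeta>\norm{z_0}^2$. This forces $\Real d=0$ and $\Imag d\le0$.

Now let $p_\epsilon:=(w_0+i\epsilon,z_0)$ and $q_\epsilon:=(i\epsilon,0)$. Real geodesics with a common endpoint are asymptotic, so the distances from $p_\epsilon$ and $q_\epsilon$ to $\Delta_{y\xi}$ tend to $0$ with $\epsilon$. Since $f$ is $1$-Lipschitz and is isometric on $\Delta_{y\xi}$,
$$
\dist(p_\epsilon,q_\epsilon)-\dist(f(p_\epsilon),f(q_\epsilon))\to0.
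$$
By \eqref{eq:distance}, this says that $\abs{w_0+d}=\abs{w_0}$. But $\Real(w_0+d)=\Real w_0$ and $0\le\norm{z_0'}^2=\Imag(w_0+d)\le\Imag w_0$. So $d=0$, and the lemma follows from \eqref{eq:distance}.
\end{proof}

The closure of the union of the discs $\Delta_{x\xi}$ contains $\Lambda$, so this union affinely spans $\Cb^m$. By Lemma~\ref{lem:schwarz}, $f$ is trivial.

\section{Maps with prescribed boundary norm}

In this section, we prove Theorem~\ref{thm:modulus}. Put
$$
b:=2r+1,\qquad J:=4b+2.
$$
By Forn\ae ss's embedding theorem~\cite{Fornaess}, there are a holomorphic embedding $\iota$ of a neighborhood of $\overline Y$ into some $\Cb^d$ and a bounded strongly convex domain $D\subset\Cb^d$ with $\Cc^J$ boundary such that $\iota(Y)\subset D$ and $\iota(\partial Y)\subset\partial D$. The function $\Psi\circ\iota^{-1}$ extends to a positive $\Cc^J$ function on $S:=\partial D$, which we again call $\Psi$. It suffices to construct $g$ on $\overline D$.

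Throughout this section, $C$ denotes a positive constant that depends only on $D$, $\Psi$ and $r$. Its value may change from line to line.

\subsection{Geometry of the boundary}

Let $\nu_p$ be the outward unit normal at $p\in S$, let $\sigma$ be surface measure, and put $\Phi(z,p):=\ip{p-z,\nu_p}$. By strong convexity, $\norm{z-p}^2\le C\Real\Phi(z,p)$ for $z\in\overline D$. Also
\begin{equation}\label{eq:Phi}
\Phi(z,q)=\Phi(z,p)+\Phi(p,q)+\ip{p-z,\nu_q-\nu_p}.
\end{equation}
Hence $\abs\Phi$ is a quasi-metric on $S$. Its balls of radius $t\le1$ have measure comparable to $t^d$.

For a scale $0<s\le1$, let $D_s$ be the open Euclidean $\frac{s^2}2$-neighborhood of $D$, and define
$$
\zeta=\zeta_{p,s}(z)=(\zeta_0,\zeta'):=\left(\frac{\Phi(z,p)}{s^2},\frac{z-p}s\right)\in\Cb^{1+d},\qquad\lambda_p(z):=\abs{1+\zeta_0}.
$$
For $z\in D_s$ and $p,q\in S$, convexity and \eqref{eq:Phi} give
\begin{gather}
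\lambda_p(z)\ge\tfrac12,\qquad\norm{\zeta'}^2\le C\lambda_p(z),\qquad\norm\zeta\le C\lambda_p(z),\label{eq:lambda}\\
\lambda_q(z)\le C\big(\lambda_p(z)+\lambda_q(p)\big),\qquad\lambda_q(p)\le C\big(\lambda_p(z)+\lambda_q(z)\big).\label{eq:triangle}
\end{gather}
There is $c_0\in(0,1)$ such that the ellipsoid $E_{p,s}:=\{z:\norm{\zeta_{p,s}(z)}<c_0\}$ lies in $D_s$ for all $p$ and $s$. Further,
\begin{equation}\label{eq:scaling}
\norm{\zeta_{p,t}}\le(s/t)\norm{\zeta_{p,s}}\quad\text{when }s\le t.
\end{equation}

As coordinates on $S$ near $p$ we use
$$
x=x_{p,s}=(x_0,x'):=(\Imag\zeta_0,\pi_{\nu_p}^\perp\zeta')\in\Rb\times\nu_p^\perp.
$$
Near $p$, the hypersurface $S$ is a graph $\Real\zeta_0=s^{-2}\varrho_p(s^2x_0,sx')$, where $\varrho_p$ vanishes to second order at $0$. So there is $c_1>0$, independent of $p$ and $s$, with the following property. The ball $\{\norm x<c_1\}$ parametrizes a piece of $S\cap\{\norm\zeta<c_0/2\}$ that contains $S\cap\{\norm\zeta<c_1\}$, and on this ball the derivatives of $x\mapsto\zeta$ up to order $J$ are bounded by $C$.

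For a real $\Cc^J$ function $u$ on $S$, let $P_{p,s}u$ be its Taylor polynomial of degree $J-1$ at $p$ in the coordinates $x_{p,s}$. Define the seminorm
$$
[u]_s:=\sup_{p\ne z\in S}\frac{\abs{u(z)-(P_{p,s}u)(x_{p,s}(z))}}{\norm{\zeta_{p,s}(z)}^J}.
$$
For a holomorphic map $h$, let $T_ph$ be its holomorphic Taylor polynomial of degree $J-1$ at $p$.

\begin{lemma}\label{lem:taylor}
Let $0<s\le t\le1$.
\begin{enumerate}
\item $[u]_s\le(s/t)^J[u]_t$ and $[\Psi]_1<\infty$.
\item The coefficients of $P_{p,s}u$ are at most $C(\sup\abs u+[u]_s)$.
\item Suppose $u(z)=U(z,z)$, where $U$ is a function on $D_s\times D_s$ that is holomorphic in the first variable and antiholomorphic in the second. If $\abs U\le B$ on $E_{p,s}\times E_{p,s}$ for all $p\in S$, then $[u]_s\le CB$.
\item If $h:D_t\to\Cb^n$ is holomorphic and $\norm h\le B$, then on $D_t$ we have $\norm{h-T_ph}\le CB(s/t)^J\norm{\zeta_{p,s}}^J$, with $C$ independent of $n$.
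\end{enumerate}
\end{lemma}

\begin{proof}
The numerator in the definition of $[u]_s$ does not depend on $s$, so the inequality in (1) follows from \eqref{eq:scaling}. For (2), the polynomial is bounded by $\sup\abs u+[u]_s$ on $\{\norm x<c_1\}$.

In (3), Cauchy's estimates bound the $x$-derivatives of $u$ up to order $J$ by $CB$ on $\{\norm x<c_1\}$. Where $\norm\zeta<c_1$ we apply Taylor's theorem. Elsewhere we bound $u$ and $P_{p,s}u$ separately, using $\norm x\le\norm\zeta$. The same argument gives $[\Psi]_1<\infty$.

In (4), the term of degree $l$ in the expansion of $h$ at $p$ has norm at most $B(\norm{\zeta_{p,t}}/c_0)^l$. Where $\norm{\zeta_{p,t}}\le c_0/2$ we sum over $l\ge J$. Elsewhere we bound $h$ and $T_ph$ separately. Then we apply \eqref{eq:scaling}.
\end{proof}

\subsection{A quadrature lemma}

Put $K:=2J+d+1$ and
$$
\omega_0(\zeta):=\abs{1+\zeta_0}^{-2K},\qquad\omega_1(\zeta):=(1+\norm\zeta^2)^J\omega_0(\zeta).
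$$
By \eqref{eq:lambda}, both are at most $C\lambda_p(z)^{2J-2K}\le C\lambda_p(z)^{-d-2}$ at $\zeta=\zeta_{p,s}(z)$.

\begin{lemma}\label{lem:quadrature}
There are positive continuous functions $\kappa_0,\kappa_1$ on $S$ with the following property. For every $\tau>0$ there exist $N\ge1$ and $s_*>0$ such that, for each $s\le s_*$, there are a finite set $Z\subset S$ and weights $\mu_p\ge0$, $p\in Z$, satisfying:
\begin{enumerate}
\item every $q\in S$ has $\lambda_p(q)\le C$ for some $p\in Z$;
\item for $z\in D_s$ and $t\ge1$, the set $\{p\in Z:\lambda_p(z)\le t\}$ has at most $Nt^d$ elements and total weight at most $Ct^d$;
\item for $z\in S$ and $\zeta=\zeta_{p,s}(z)$,
$$
\Big|\sum_{p\in Z}\mu_p\kappa_0(p)\omega_0(\zeta)-1\Big|\le\tau,\qquad\Big|\sum_{p\in Z}\mu_p\kappa_1(p)\omega_1(\zeta)-\Psi(z)\Big|\le\tau.
$$
\end{enumerate}
The constant $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
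For $z\in S$, let $W_{i,s}(z):=s^{-2d}\int_S\omega_i(\zeta_{p,s}(z))\,d\sigma(p)$. By a dyadic decomposition, the points with $\lambda_p(z)>t$ contribute at most $C/t$. For small $s$, the remaining points lie in a bounded range of the coordinate $y=x_{z,s}(p)$. By \eqref{eq:Phi},
$$
\Phi(z,p)=-\Phi(p,z)+\ip{p-z,\nu_p-\nu_z}.
$$
So as $s\to0$ we have $s^{-2d}d\sigma\to dy$ and $\zeta_{p,s}(z)\to(-iy_0+B_z(y'),-y')$, where $B_z$ is a complex-valued quadratic form determined by the second fundamental form at $z$. The convergence is uniform for $z\in S$ and bounded $y$. Thus $W_{i,s}$ converges uniformly to a continuous function $W_i$. It is positive, since the set where $\lambda_p(z)\le2$ has measure at least $s^{2d}/C$.

Put $\kappa_0:=1/W_0$ and $\kappa_1:=\Psi/W_1$. By uniform continuity and the tail estimate, the integrals $s^{-2d}\int_S\kappa_i(p)\omega_i(\zeta_{p,s}(z))\,d\sigma(p)$ converge uniformly to $1$ when $i=0$ and to $\Psi(z)$ when $i=1$.

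Now fix a small $\beta\in(0,1)$. Let $Z\subset S$ be maximal with $\abs{\Phi(p,q)}\ge\beta^2s^2$ for all distinct $p,q\in Z$. Partition $S$ into Borel sets $S_p\subset\{q:\abs{\Phi(q,p)}\le C\beta^2s^2\}$, $p\in Z$, and put $\mu_p:=s^{-2d}\sigma(S_p)$. Then (1) holds. By \eqref{eq:triangle}, the set in (2) lies in a quasi-ball of radius $Cts^2$, so (2) holds with $N=C\beta^{-2d}$ by comparing measures.

For $q\in S_p$ and $z\in S$, formula \eqref{eq:Phi} gives $\norm{\zeta_{q,s}(z)-\zeta_{p,s}(z)}\le C\beta\lambda_p(z)^{1/2}$. Hence the values of $\omega_i$ at these two points differ by at most $C\beta\lambda_p(z)^{-d-1}$. So the sums in (3) differ from the integrals above by at most $C\beta+o(1)$ as $s\to0$, uniformly in $z$. Choose $\beta$, and then $s_*$, small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modulus}}

The construction uses parameters, chosen in this order:
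\begin{itemize}
\item a small $\epsilon>0$, depending only on $D,\Psi,r$;
\item a small $\theta\in(0,1/2)$, which determines $\eta:=\theta^{2b}$ and $\tau:=\theta\eta$, and hence the numbers $N,s_*$ of Lemma~\ref{lem:quadrature};
\item a large $R\ge N/\tau$;
\item a number $s_0\le\min\{1,s_*\}$ with $s_0^J[\Psi]_1\le\tau$;
\item a large integer $n$.
\end{itemize}
The constants $C$ will not depend on $\theta$, $R$, $s_0$, $n$, or the index $k$ below.

Let $s_k:=s_0\theta^k$. We construct holomorphic maps $g_k:D_{s_k}\to\Cb^n$ such that
$$
G_k:=g_0+\dots+g_{k-1}\qquad\text{and}\qquad e_k:=(1-\eta^k)\Psi-\norm{G_k}^2\big|_S
$$
satisfy
\begin{equation}\label{eq:induction}
\sup_{D_{s_j}}\norm{g_j}\le A\eta^{j/2}\ \ (j<k),\qquad\sup_S\abs{e_k}\le\epsilon\eta^k,\qquad\big[\norm{G_k}^2\big]_{s_k}\le\tau\eta^k.
\end{equation}
Here $A$ is the constant, depending only on $D,\Psi,r$, that is produced in Lemma~\ref{lem:size}.

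This suffices. By Cauchy's estimates, the derivatives of $g_k$ up to order $r$ are $O(\theta^{bk}s_k^{-2r})=O(\theta^k)$ on $\overline D$. So $g:=\sum g_k$ is $\Cc^r$ on $\overline D$, and $\norm g^2=\Psi$ on $S$.

For $k=0$ we have $G_0=0$, and \eqref{eq:induction} holds. Assume that it holds for some $k$. Put $s:=s_k$ and $e:=\eta^{-k}e_k$, and let $Z$ and $\mu_p$ be given by Lemma~\ref{lem:quadrature}. Let $n_0$ be the number of monomials of degree at most $J$ in $d+1$ variables.

\begin{lemma}\label{lem:packets}
There are holomorphic maps $h_p:D_s\to\Cb^{n_0}$, $p\in Z$, such that $\norm{h_p}\le C\lambda_p^{J-K}$ on $D_s$ and
$$
\Big|\sum_{p\in Z}\mu_p\norm{h_p}^2-(1-\eta)\Psi-e\Big|\le C\tau\quad\text{on }S.
$$
\end{lemma}

\begin{proof}
We have $[\Psi]_s\le\tau\theta^{kJ}\le\tau\eta^k$, so $[e]_s\le2\tau$. We take $\theta$ so small that $2\tau\le\epsilon$. By Lemma~\ref{lem:taylor}(2), the coefficients of $P_{p,s}e$ are at most $C\epsilon$. Since $x$ is a real linear function of $\zeta$, the real polynomial
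$$
Q_p(\zeta):=(1-\eta)\kappa_1(p)(1+\norm\zeta^2)^J+\kappa_0(p)(P_{p,s}e)(x)
$$
is a Hermitian form in the monomials $\zeta^\alpha$, $\abs\alpha\le J$. The matrix of the first summand is diagonal, with entries at least $\frac12\min\kappa_1$. The matrix of the second has norm at most $C\epsilon$. We fix $\epsilon$ so small that the sum is positive definite.

Then $Q_p=\norm{q_p}^2$ for a holomorphic polynomial map $q_p:\Cb^{1+d}\to\Cb^{n_0}$ of degree at most $J$, with coefficients at most $C$. Define
$$
h_p(z):=(1+\zeta_0)^{-K}q_p(\zeta),\qquad\zeta=\zeta_{p,s}(z).
$$
The first estimate follows from \eqref{eq:lambda}. For $z\in S$ we have $\abs{(P_{p,s}e)(x)-e(z)}\le C\tau\lambda_p(z)^J$. So replacing $(P_{p,s}e)(x)$ by $e(z)$ changes $\sum\mu_p\norm{h_p(z)}^2$ by at most $C\tau\sum\mu_p\lambda_p(z)^{J-2K}\le C\tau$. Now apply Lemma~\ref{lem:quadrature}(3).
\end{proof}

Say that $p\in Z$ is \emph{near} $z\in D_s$ if $\lambda_p(z)\le R$, and \emph{far} from $z$ otherwise. Call $p,q\in Z$ \emph{neighbors} if both are near a common point. Each $p$ is its own neighbor, and by \eqref{eq:triangle} it has at most $CNR^d$ neighbors. The values of $T_qG_k$ span a space of dimension at most $n_0$. So if $n$ is large in terms of $n_0NR^d$, we can choose linear isometries $V_p:\Cb^{n_0}\to\Cb^n$, one at a time, such that the range of $V_p$ is orthogonal to
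\begin{itemize}
\item the range of $V_q$, for every neighbor $q\ne p$ of $p$, and
\item all values of $T_qG_k$, for every neighbor $q$ of $p$.
\end{itemize}
Define
$$
g_k:=\eta^{k/2}\sum_{p\in Z}\sqrt{\mu_p}\,V_ph_p.
$$
By Lemma~\ref{lem:quadrature}(2), we have $\mu_p\le C$ and, for $z\in D_s$,
\begin{equation}\label{eq:far}
\sum_{p\text{ far from }z}\sqrt{\mu_p}\,\lambda_p(z)^{2J-K}\le\frac{CN}R\le C\tau.
\end{equation}

\begin{lemma}\label{lem:size}
On $D_s$ we have $\norm{g_k}\le A\eta^{k/2}$, where $A$ depends only on $D,\Psi,r$, and
$$
\Big|\eta^{-k}\norm{g_k}^2-\sum_{p\in Z}\mu_p\norm{h_p}^2\Big|\le C\tau.
$$
\end{lemma}

\begin{proof}
Split $\eta^{-k/2}g_k(z)=g^{\rm near}+g^{\rm far}$ according to whether $p$ is near $z$. The near terms are pairwise orthogonal, so
$$
\norm{g^{\rm near}}^2=\sum_{p\text{ near }z}\mu_p\norm{h_p(z)}^2\le C.
$$
By \eqref{eq:far}, both $\norm{g^{\rm far}}$ and $\sum_{p\text{ far}}\mu_p\norm{h_p(z)}^2$ are at most $C\tau$. Both claims follow. The first inequality in \eqref{eq:induction} was not used, so there is no circularity in the choice of $A$.
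\end{proof}

\begin{lemma}\label{lem:cross}
If $p_0\in S$ and $z,z'\in E_{p_0,s}$, then $\abs{\ip{g_k(z),G_k(z')}}\le C\tau\eta^k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:taylor}(4) and \eqref{eq:induction}, for every $q\in S$,
$$
\norm{G_k(z')-T_qG_k(z')}\le C\sum_{j<k}\theta^{bj}\theta^{(k-j)J}\lambda_q(z')^J\le C\tau\eta^{k/2}\lambda_q(z')^J.
$$
Here we used $\theta^{J-b}\le\tau$. By \eqref{eq:triangle}, $\lambda_q(z')\le C\lambda_q(z)$.

By Lemma~\ref{lem:quadrature}(1) and \eqref{eq:triangle}, some $q\in Z$ has $\lambda_q(z)\le C$. As $R$ is large, $q$ is near $z$. Hence $g^{\rm near}$ is orthogonal to $T_qG_k(z')$, and $\abs{\ip{g^{\rm near},G_k(z')}}\le C\tau\eta^{k/2}$. If $p$ is far from $z$, then $V_ph_p(z)$ is orthogonal to $T_pG_k(z')$, so
$$
\abs{\ip{V_ph_p(z),G_k(z')}}\le C\tau\eta^{k/2}\lambda_p(z)^{2J-K}.
$$
Sum these terms using \eqref{eq:far}.
\end{proof}

We can now close the induction. On $S$,
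$$
e_{k+1}=e_k+\eta^k(1-\eta)\Psi-\norm{g_k}^2-2\Real\ip{g_k,G_k}.
$$
So the last three lemmas give $\abs{e_{k+1}}\le C\tau\eta^k=C\theta\eta^{k+1}$. This is at most $\epsilon\eta^{k+1}$ when $\theta$ is small.

Next, by Lemmas~\ref{lem:size} and~\ref{lem:cross}, the function
$$
U(z,z'):=\ip{G_{k+1}(z),G_{k+1}(z')}-\ip{G_k(z),G_k(z')}
$$
is bounded by $C\eta^k$ on each $E_{p,s}\times E_{p,s}$. Lemma~\ref{lem:taylor}(3) and \eqref{eq:induction} give $[\norm{G_{k+1}}^2]_{s_k}\le C\eta^k$. Therefore
$$
\big[\norm{G_{k+1}}^2\big]_{s_{k+1}}\le C\theta^J\eta^k=C\theta\cdot\tau\eta^{k+1}\le\tau\eta^{k+1}
$$
when $\theta$ is small. Thus \eqref{eq:induction} holds for $k+1$, and Theorem~\ref{thm:modulus} is proved.

\section{The proof of Theorem~\ref{thm:sharp}}

We apply Theorem~\ref{thm:modulus} to quotients of the ball by Schottky groups.

\subsection{Schottky groups}

Fix a large $L$ with $e^L>24$. Given one or two matrices in $\U(m,1)$, we refer to them and their inverses as \emph{letters}. For a letter $b$, let $I_b:=\{z\in\overline{\Bb^m}:\abs{j_b(z)}\le1\}$. Call the tuple \emph{admissible} if
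$$
\norm b<2e^L\qquad\text{and}\qquad\abs{j_b}>e^L/2\ \text{ on }I_{b'}
$$
for all distinct letters $b,b'$. This is an open condition.

Let $A_1:=a_L$, and let $A_2$ be its conjugate by the rotation $z_1\mapsto iz_1$. For these matrices, the four sets $I_b$ shrink to $\pm e_1,\pm ie_1$ as $L\to\infty$. Since $j_{A_1}(z)=z_1\sinh L+\cosh L$, the pair $(A_1,A_2)$ is admissible for large $L$.

Let $\Gamma$ be generated by an admissible tuple, let $\Lambda$ be its limit set, and put
$$
\Fc:=\{z\in\overline{\Bb^m}:\abs{j_b(z)}\ge1\text{ for all letters }b\}.
$$
This compact set contains $0$. By \eqref{eq:cocycle}, a letter $b$ maps $\{\abs{j_b}\ge1\}$ into $I_{b^{-1}}$. So if $\gamma$ is a reduced word of length $k\ge1$ and $z\in\Fc$, then by induction
\begin{equation}\label{eq:pingpong}
\abs{j_\gamma(z)}\ge(e^L/2)^{k-1},\qquad(e^L/2)^{k-1}\le\norm\gamma\le(2e^L)^k.
\end{equation}
Hence $\Gamma$ is free and embeds as a discrete subgroup of $\PU(m,1)$. The same induction shows that $\min_b\abs{j_b}\le2e^{-L}$ at $\gamma(0)$ when $k\ge2$. So this holds on $\Lambda$ too, and $\Fc\cap\Lambda=\emptyset$.

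By \eqref{eq:j}, each point of $\overline{\Bb^m}\setminus\Lambda$ has a neighborhood in $\Cb^m$ on which, for some $c>0$,
\begin{equation}\label{eq:j lower}
\abs{j_\gamma(z)}\ge c\norm\gamma\quad\text{for all }\gamma\in\Gamma.
\end{equation}
For such a point $z$, if $\gamma$ minimizes $\abs{j_\gamma(z)}$, then $\gamma z\in\Fc$. Thus $\Gamma\cdot\Fc=\overline{\Bb^m}\setminus\Lambda$.

\begin{lemma}\label{lem:invariant}
Let $\Psi$ be a smooth positive $\Gamma$-invariant function on $\partial\Bb^m\setminus\Lambda$, and let $r\ge1$. There is a $\Gamma$-invariant $\Cc^r$ map $g:\overline{\Bb^m}\setminus\Lambda\to\Cb^n$, holomorphic on $\Bb^m$, such that $\norm g^2=\Psi$ on $\partial\Bb^m\setminus\Lambda$ and $g$ has $m+2$ linearly independent components.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Cb\mathbb P^m$ be the complement of the union of the projective hyperplanes $\{\ip{z,\xi}=1\}$, $\xi\in\Lambda$. It is open and invariant, it contains $\overline{\Bb^m}\setminus\Lambda$, and it misses $\Lambda$. By \eqref{eq:involution}, written in homogeneous coordinates, the translates of a compact subset of $\Omega$ accumulate only on $\Lambda$. So the torsion-free group $\Gamma$ acts freely and properly on $\Omega$. Then $Y:=\Bb^m/\Gamma$ is a relatively compact, smoothly bounded, strongly pseudoconvex domain in the manifold $\Omega/\Gamma$.

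We check that $\overline Y$ has a Stein neighborhood (compare~\cite{BS}). The manifold $Y$ is K\"ahler and $H^2(Y,\Rb)=H^2(\Gamma,\Rb)=0$. So $Y$ contains no compact analytic set of positive dimension. By the maximum principle, neither does a slightly larger strongly pseudoconvex domain. That domain is holomorphically convex by Grauert's theorem~\cite{Grauert}, and hence Stein.

Let $u$ be a non-constant holomorphic function on this domain. Apply Theorem~\ref{thm:modulus} to $\Psi-\epsilon^2\sum_{l=0}^{m+1}\abs u^{2l}$ with $\epsilon$ small, and append the components $\epsilon u^l$.
\end{proof}

The image of a trivial map lies in an affine subspace of dimension $m$. So a map with $m+2$ linearly independent components is non-trivial.

\begin{lemma}\label{lem:holder}
Let $\rho:\Gamma\to\U(M,1)$ be a homomorphism. Let $f:\overline{\Bb^m}\setminus\Lambda\to\Cb^M$ be a non-constant $\Cc^1$ map, holomorphic on $\Bb^m$, with $\norm f=1$ on $\partial\Bb^m\setminus\Lambda$ and $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$. Suppose that $0<\alpha\le1/2$ and that, for some $c>0$,
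$$
\abs{j_{\rho(\gamma)}(f(z))}\ge c\norm{\rho(\gamma)}\ge c^2\norm\gamma^{2\alpha}\quad\text{for all }\gamma\in\Gamma,\ z\in\Fc.
$$
Then $f$ is an $\alpha$-H\"older proper map $\Bb^m\to\Bb^M$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants independent of $\gamma$ and $z$. By \eqref{eq:j} and \eqref{eq:upper}, $\norm{\rho(\gamma)'}\le C\norm\gamma^{-2\alpha}$ on $f(\Fc)$. Let $z\in\Fc\cap\Bb^m$, let $v\in\Cb^m$, and put $v_0:=\gamma'(z)^{-1}v$. The Kobayashi length of $v_0$ at $z$ is at least $\norm{v_0}(1-\norm z^2)^{-1/2}$. It equals the Kobayashi length of $v$ at $\gamma z$, which is at most $\norm v(1-\norm{\gamma z}^2)^{-1}$. Since $f'$ is bounded on $\Fc$,
$$
\norm{f'(\gamma z)v}\le C\norm\gamma^{-2\alpha}\norm{v_0}\le C\,\frac{\norm\gamma^{-2\alpha}(1-\norm z^2)^\alpha}{1-\norm{\gamma z}^2}\norm v\le C(1-\norm{\gamma z}^2)^{\alpha-1}\norm v.
$$
The last step uses \eqref{eq:cocycle} and $\abs{j_\gamma(z)}\le2\norm\gamma$. So $f$ is $\alpha$-H\"older by \eqref{eq:HL}.

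By \eqref{eq:cocycle}, $\norm{f(\gamma(0))}=\norm{\rho(\gamma)f(0)}\to1$ as $\norm\gamma\to\infty$. So the continuous extension of $f$ has norm $1$ on $\Lambda$ as well. By the maximum principle, $f$ is a proper map into $\Bb^M$.
\end{proof}

\subsection{Proof of part (1)}

Suppose $m\ge2$. Let $\Gamma$ be generated by $a_L$, so that $\Lambda=\{\pm e_1\}$. Let $g$ be given by Lemma~\ref{lem:invariant} with $\Psi=1$, and define
$$
f(z):=\big(z_1,\ z_2\,g(z),\ \dots,\ z_m\,g(z)\big).
$$
Then $\norm f=1$ on $\partial\Bb^m\setminus\Lambda$. Also $f\circ a_L=\rho(a_L)\circ f$, where $\rho(a_L)$ is the matrix $a_L$ in $\U(M,1)$. We have $j_{\rho(\gamma)}(f(z))=j_\gamma(z)$ and $\norm{\rho(\gamma)}=\norm\gamma$. So by \eqref{eq:j lower}, Lemma~\ref{lem:holder} applies with $\alpha=1/2$. The map $f$ is non-trivial since it has $m+2$ linearly independent components.

Suppose $m=1$. The map $w\mapsto(w+i,e^{iw})$ from $\Pc^1$ to $\Pc^2$ is proper. It intertwines $w\mapsto w+t$ with $(w,z)\mapsto(w+t,e^{it}z)$ for all $t\in\Rb$. In the ball model it is
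$$
f(z)=\left(\frac{z-1}{3+z},\ \frac{2(1+z)}{3+z}\exp\Big(\frac{z-1}{z+1}\Big)\right).
$$
This map is not rational, and it is smooth on $\overline{\Bb^1}\setminus\{-1\}$. Finally,
$$
\norm{f'(z)}\le C+\frac C{\abs{1+z}}\exp\Big(-\frac{1-\abs z^2}{\abs{1+z}^2}\Big)\le\frac {C'}{(1-\abs z^2)^{1/2}}.
$$
So $f$ is $\frac12$-H\"older.

\subsection{Proof of part (2)}

Take $L$ so large that $(2e^L)^{2\alpha}\le e^L/2$. The matrices $A_1,A_2$ involve only the first and last coordinates, so we may also regard the group $\Gamma_0$ they generate as a subgroup of $\U(1,1)$. Let $\Lambda_0$ and $\Fc_0$ be the corresponding subsets of the closed unit disc $\overline\Db$. We first treat $\Gamma_0$, and then perturb it.

\begin{lemma}\label{lem:uniformize}
There are a bounded $\Gamma_0$-invariant domain $O$ with $\overline\Db\setminus\Lambda_0\subset O\subset\Cb\setminus\Lambda_0$, a homomorphism $\rho:\Gamma_0\to\U(1,1)$ with $(\rho(A_1),\rho(A_2))$ admissible, and a $\rho$-equivariant biholomorphism $h:O\to\Db$.
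\end{lemma}

\begin{proof}
View the exterior of $\overline\Db$ in the Riemann sphere as a hyperbolic plane. Let $N_t$ be the closure in the sphere of the $t$-neighborhood of the convex hull of $\Lambda_0$ in this plane. It is connected and meets $\partial\Db$ exactly in $\Lambda_0\ne\partial\Db$. Its complement $O_t$ is an invariant simply connected domain, and $\Db\subset O_t\subset(1+o(1))\Db$ as $t\to\infty$. So the normalized Riemann maps $h_t:O_t\to\Db$ converge to the identity on $\Db$, and $h_tA_ih_t^{-1}\to A_i$ in $\PU(1,1)$. For large $t$, these elements have admissible lifts.
\end{proof}

Let $\Gamma\le\U(m,1)$ be generated by any admissible pair. Matching generators identifies $\Gamma$ with $\Gamma_0$, so we may regard $\rho$ as defined on $\Gamma$. Put $\hat\rho:=\rho\oplus1$, acting on $\Cb^3$. For continuous $P:\overline\Db\to\Cb^3$, consider the Poincar\'e series
$$
\Theta_\Gamma P(z):=\sum_{\gamma\in\Gamma}j_\gamma(z)^{-2}\,\hat\rho(\gamma)^{-1}P\big((\gamma z)_1\big).
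$$
By \eqref{eq:pingpong} for $\Gamma$ and for $\rho(\Gamma)$, the words of length $k\ge1$ contribute at most
\begin{equation}\label{eq:series}
8e^L(24e^{-L})^{k-1}\sup\norm P
\end{equation}
on $\Fc$. If $P$ is a polynomial, then \eqref{eq:j lower} shows that $\Theta_\Gamma P$ is holomorphic near $\overline{\Bb^m}\setminus\Lambda$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:automorphic}
\Theta_\Gamma P(\gamma z)=j_\gamma(z)^2\,\hat\rho(\gamma)\,\Theta_\Gamma P(z).
\end{equation}
Let $\mathcal T:=\{H\in\Cb^3:\abs{H_1}<\abs{H_2},\ H_3\ne0\}$. This set is open, and it is invariant under $\hat\rho$ and under non-zero scalars.

The next lemma is a variant of the classical surjectivity of Poincar\'e series; compare~\cite{Bers}.

\begin{lemma}\label{lem:poincare}
There is a polynomial map $P:\Cb\to\Cb^3$ with $\Theta_{\Gamma_0}P(\Fc_0)\subset\mathcal T$.
\end{lemma}

\begin{proof}
By \eqref{eq:j} and \eqref{eq:pingpong}, the series $\theta_l(z):=\sum_\gamma j_\gamma(z)^{-4}(\gamma z)^l$, $l\ge0$, converge locally uniformly on $O$. They have no common zero. Indeed, if $z$ were one, then
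$$
\lambda\mapsto\sum_\gamma\frac{j_\gamma(z)^{-4}}{\lambda-\gamma z}
$$
would vanish for large $\lambda$. But this function is meromorphic on the connected set $\Cb\setminus\Lambda_0$ and has a pole at $z$.

So finitely many of them, $\theta_0,\dots,\theta_q$, have no common zero on $\Fc_0$. Let $O'$ be $O$ with their common zeros removed. Then $O'/\Gamma_0$ is a non-compact Riemann surface, so every holomorphic line bundle on it is trivial~\cite[Theorem 30.3]{Forster}. Hence there are nowhere vanishing holomorphic functions $\vartheta,u_1,u_2$ on $O'$ with
$$
\vartheta\circ\gamma=j_\gamma^4\,\vartheta,\qquad u_1\circ\gamma=j_\gamma^{-2}\,(j_{\rho(\gamma)}\circ h)\,u_1,\qquad u_2\circ\gamma=j_\gamma^{-2}\,u_2.
$$

The functions $\theta_l/\vartheta$, $l\le q$, descend to the Stein manifold $O'/\Gamma_0$ and have no common zero there. By Cartan's Theorem B, $\vartheta=\sum_lv_l\theta_l$ for some invariant holomorphic functions $v_l$. Put $\chi(z):=\sum_lv_l(z)z^l$. Then $\chi$ is bounded on $\overline\Db\setminus\Lambda_0=\Gamma_0\cdot\Fc_0$, and $\sum_\gamma j_\gamma^{-4}\,\chi\circ\gamma=\vartheta$.

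The map $E:=(u_1h,u_1,u_2)$ takes values in $\mathcal T$ and satisfies $E\circ\gamma=j_\gamma^{-2}\hat\rho(\gamma)E$. By \eqref{eq:pingpong}, $\norm{E\circ\gamma}=O((8e^{-L})^k)$ on $\Fc_0$ for words of length $k$. So $\chi E$, extended by $0$ on $\Lambda_0$, is continuous on $\overline\Db$ and holomorphic on $\Db$. Moreover $\Theta_{\Gamma_0}(\chi E)=\vartheta E$, which takes values in $\mathcal T$. By \eqref{eq:series}, any polynomial $P$ that is uniformly close enough to $\chi E$ on $\overline\Db$ has the required property.
\end{proof}

Fix such a $P$. When $\Gamma_0$ acts on $\Bb^m$, the series depends only on $z_1$, and $\Fc$ projects onto $\Fc_0$. So $\Theta_\Gamma P(\Fc)\subset\mathcal T$ when $\Gamma=\Gamma_0$. Now consider triples consisting of an admissible pair and a point of the associated set $\Fc$. They form a closed subset of $\{\text{admissible pairs}\}\times\overline{\Bb^m}$, and by \eqref{eq:series} the series is continuous on this subset. By compactness of $\overline{\Bb^m}$, we get $\Theta_\Gamma P(\Fc)\subset\mathcal T$ for all pairs close enough to $(A_1,A_2)$.

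Almost every pair of elements of $\PU(m,1)$ generates a Zariski dense subgroup (see~\cite[Lemma 6.8]{Breuillard} and~\cite[Section 1]{HPSSWZ}). So we may fix such a nearby pair for which $\Gamma$ is Zariski dense in $\PU(m,1)$.

Write $\Theta_\Gamma P=(H_1,H_2,H_3)$. By \eqref{eq:automorphic}, this map sends all of $\overline{\Bb^m}\setminus\Lambda$ into $\mathcal T$, and
$$
\Psi:=\frac{\abs{H_2}^2-\abs{H_1}^2}{\abs{H_3}^2}
$$
is smooth, positive and $\Gamma$-invariant. Let $g$ be given by Lemma~\ref{lem:invariant} with $r=1$, and define
$$
f:=\left(\frac{H_1}{H_2},\ \frac{H_3}{H_2}\,g\right).
$$
Then $\norm f=1$ on $\partial\Bb^m\setminus\Lambda$. By \eqref{eq:automorphic}, $f$ is $\rho$-equivariant, where $\U(1,1)$ acts on the first and last coordinates of $\Cb^{M+1}$.

The set $(H_1/H_2)(\Fc)$ is compact in $\Db$. So \eqref{eq:j} gives $\abs{j_{\rho(\gamma)}(f(z))}\ge c\norm{\rho(\gamma)}$ for $z\in\Fc$. For a word $\gamma$ of length $k\ge1$, \eqref{eq:pingpong} and the choice of $L$ give
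$$
\norm{\rho(\gamma)}\ge(e^L/2)^{k-1}\ge2e^{-L}\norm\gamma^{2\alpha}.
$$
By Lemma~\ref{lem:holder}, $f$ is an $\alpha$-H\"older proper map $\Bb^m\to\Bb^M$. It has $m+2$ linearly independent components, so it is non-trivial. Finally, $\Hs_f$ contains the image of $\Gamma$, so it is Zariski dense. This proves Theorem~\ref{thm:sharp}.

\end{document}
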